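\documentclass[oneside,english]{amsart}
\usepackage[top=2.5cm, bottom=3.5cm, right=2.2cm, left=2.2cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\gS}{g_{\mathbb{S}^n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sech}{\operatorname{sech}}

\numberwithin{equation}{section}

\begin{document}

\title[A direct proof of the Q-R Sobolev inequality]{A direct proof of the sharp Sobolev inequality\\ between the $Q$-curvature and the scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Frank, Ge, Wang and Wei on the optimal constant and the cases of equality in
\[
\int_{\R^n}(\Delta u)^2\,dx\ge S_{4,2}\left(\int_{\R^n}|\nabla u|^2|u|^{\frac4{n-4}}\,dx\right)^{\frac{n-4}{n-2}},
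\qquad u\in\dot H^2(\R^n),\quad n\ge5.
\]
After one rearrangement, the result follows by completing a square in an integral over the real line. No compactness argument, Euler--Lagrange equation or regularity theory is needed.
\end{abstract}

\subjclass[2020]{Primary 46E35; Secondary 53C21, 26D10.}
\keywords{Sharp Sobolev inequality, $Q$-curvature, scalar curvature, rearrangement, Sz.-Nagy inequality.}

\maketitle

\section{Introduction}

The sharp Sobolev inequalities for $\int|\nabla u|^2\,dx$ and $\int(\Delta u)^2\,dx$ on $\R^n$ \cite{Aubin,Talenti,Lieb83} have a well-known geometric meaning. Among the metrics $g$ on $\Sph^n$ that are conformal to the round metric $\gS$ and have the same volume, $\gS$ has the least total scalar curvature $\int R_g\,dv_g$ and the least total $Q$-curvature $\int Q_g\,dv_g$.

This note concerns the sharp comparison of these two total curvatures with each other. Ge--Wang--Wei \cite{GWW} obtained it for metrics with $R_g>0$, as a consequence of an inequality for the $\sigma_2$-curvature. Frank--Ge--Wang--Wei \cite{FGWW} then removed the sign condition and proved the following.

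\begin{thm}\label{thm:sphere}
If $n\ge5$ and $g$ is a metric on $\Sph^n$ in the conformal class of $\gS$, then
\[
\frac{\int_{\Sph^n}Q_g\,dv_g}{\bigl(\int_{\Sph^n}R_g\,dv_g\bigr)^{\frac{n-4}{n-2}}}
\ge
\frac{\int_{\Sph^n}Q_{\gS}\,dv_{\gS}}{\bigl(\int_{\Sph^n}R_{\gS}\,dv_{\gS}\bigr)^{\frac{n-4}{n-2}}}.
\]
The metrics giving equality are exactly $c\,\Phi^*\gS$, where $c>0$ and $\Phi$ is a M\"obius transformation.
\end{thm}

They derive it from an inequality on $\dot H^2(\R^n)$, the completion of $C_c^\infty(\R^n)$ in the norm $\|\Delta u\|_2$. Set
\begin{equation}\label{eq:S}
S_{4,2}\coloneqq
\left(\frac{n-2}{n-4}\right)^{\frac{2(n-4)}{n-2}}
\frac{\Gamma(\frac n2+2)}{\Gamma(\frac n2-2)}
\left[\frac{\Gamma(\frac n2+1)}{\Gamma(\frac n2-1)}\right]^{-\frac{n-4}{n-2}}
|\Sph^n|^{\frac2{n-2}}.
\end{equation}

\begin{thm}\label{thm:euclid}
If $n\ge5$ and $u\in\dot H^2(\R^n)$, then
\begin{equation}\label{eq:main}
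\int_{\R^n}(\Delta u)^2\,dx\ge S_{4,2}\left(\int_{\R^n}|\nabla u|^2|u|^{\frac4{n-4}}\,dx\right)^{\frac{n-4}{n-2}}.
\end{equation}
The functions giving equality are exactly
\begin{equation}\label{eq:bubbles}
u(x)=c\left(\frac{2\lambda}{\lambda^2+|x-x_0|^2}\right)^{\frac{n-4}2},
\qquad c\in\R,\quad\lambda>0,\quad x_0\in\R^n.
\end{equation}
\end{thm}

In \cite{FGWW} an optimizer is first produced by concentration compactness. Optimizers are shown to be smooth by a regularity theorem from \cite{GWW}, and radial by Talenti's comparison theorem. They are then identified either through Kelvin transforms and a lemma of Li and Zhu, or through an analysis of the homoclinic solutions of a fourth-order ODE. The identification can also be made with Lu's Liouville theorem \cite{Lu}, which rests on moving planes and an Obata-type theorem.

Our purpose is to prove both theorems, with their cases of equality, by estimating an arbitrary function directly. In Section~\ref{sec:radial} we reduce to radial functions. In Section~\ref{sec:line} we pass to the variable $\log|x|$ and complete a square. The resulting identity \eqref{eq:key} is the new ingredient. It leaves an integral containing only first derivatives, and the sharp lower bound for that integral follows from $a^2+b^2\ge2ab$. Apart from basic facts about $\dot H^2(\R^n)$, the only result we quote in proving Theorem~\ref{thm:euclid} is the Riesz rearrangement inequality with its cases of equality. In particular, we use no sharp Sobolev inequality.

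Several of the ideas come from earlier work. Symmetrization followed by a one-dimensional argument is the scheme of Aubin \cite{Aubin} and Talenti \cite{Talenti}. For the present problem, the rearrangement of $\Delta u$ and the logarithmic variable both appear in \cite{FGWW}. Perfect squares occur there too \cite[Lemma~4.2]{FGWW}, in pointwise identities for solutions of the Euler--Lagrange equation, whereas \eqref{eq:key} holds for all functions. Our treatment of the first-order integral, in which the maximum of the function is fixed, goes back to Sz.-Nagy \cite{Nagy} and is also familiar as the Modica--Mortola or Bogomolny trick. The compactness of minimizing sequences and the classification of all positive homoclinics \cite[Theorems~2.1 and~4.1]{FGWW} are of interest in their own right; we neither use nor reprove them.

\section{Reduction to radial functions}\label{sec:radial}

In this section we show that it suffices to prove Theorem~\ref{thm:euclid} for radial functions. We write
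\[
p\coloneqq\frac n{n-4},\qquad F(u)\coloneqq\int_{\R^n}|\nabla u|^2|u|^{p-1}\,dx.
\]
By H\"older's inequality and the Sobolev embedding $\|u\|_{2p}+\|\nabla u\|_{2n/(n-2)}\le C\|\Delta u\|_2$, both sides of
\begin{equation}\label{eq:parts}
p\,F(u)=\int_{\R^n}(-\Delta u)\,|u|^{p-1}u\,dx
\end{equation}
are finite and continuous on $\dot H^2(\R^n)$. For $u\in C_c^\infty(\R^n)$ this formula is an integration by parts, so it holds on all of $\dot H^2(\R^n)$. Recall also that $-\Delta$ maps $\dot H^2(\R^n)$ isometrically onto $L^2(\R^n)$. Its inverse is $f\mapsto G*f$, where $G(x)=c_n|x|^{2-n}>0$ is the Newton kernel.

Let $f^*$ denote the symmetric decreasing rearrangement of $|f|$, and let $A^*$ be the centered open ball with the same measure as $A$. For $f\in L^2(\R^n)$ and $|A|<\infty$, the Riesz rearrangement inequality \cite[Theorem~3.7]{LL} states that
\begin{equation}\label{eq:riesz}
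\int_AG*|f|\,dx\le\int_{A^*}G*f^*\,dx.
\end{equation}
Since $G$ is strictly symmetric decreasing, Lieb's strict version \cite{Lieb77}, \cite[Theorem~3.9]{LL} applies: if $|A|>0$ and equality holds in \eqref{eq:riesz}, then $|f|=f^*(\cdot-x_0)$ a.e.\ for some $x_0\in\R^n$.

\begin{lem}\label{lem:radial}
Let $0\ne u\in\dot H^2(\R^n)$, $f\coloneqq-\Delta u$ and $w\coloneqq G*f^*$. Then $w\in\dot H^2(\R^n)$ is radial and
\[
\|\Delta w\|_2=\|\Delta u\|_2,\qquad F(u)\le F(w).
\]
If $F(u)=F(w)$, then $u=\pm w(\cdot-x_0)$ for some $x_0\in\R^n$.
\end{lem}

The competitor $w$ and the use of \eqref{eq:parts} are taken from \cite[Section~3]{FGWW}. We compare $u$ and $w$ by means of \eqref{eq:riesz} and the classical device of writing a convex function as a superposition of the functions $(y-\tau)_+$. This yields the case of equality without any continuity of $u$.

\begin{proof}
\emph{Step 1: the inequality.}
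The function $w$ is radial because $G$ and $f^*$ are, and $\|f^*\|_2=\|f\|_2$. For $s,\tau>0$ let $A\coloneqq\{|f|>s\}\cap\{|u|>\tau\}$. Then $|A|\le|\{f^*>s\}|<\infty$, so $A^*\subset\{f^*>s\}$. From $|u|\le G*|f|$ and \eqref{eq:riesz} we get
\begin{equation}\label{eq:chain}
\int_A(|u|-\tau)\,dx
\le\int_A(G*|f|-\tau)\,dx
\le\int_{A^*}(w-\tau)\,dx
\le\int_{\{f^*>s\}}(w-\tau)_+\,dx.
\end{equation}
The left side equals $\int_{\{|f|>s\}}(|u|-\tau)_+\,dx$. We integrate against $p(p-1)\tau^{p-2}\,ds\,d\tau$ over $(0,\infty)^2$. Since $y^p=p(p-1)\int_0^\infty(y-\tau)_+\tau^{p-2}\,d\tau$ for $y\ge0$, we obtain, together with \eqref{eq:parts},
\begin{equation}\label{eq:integrated}
p\,F(u)\le\int_{\R^n}|f|\,|u|^p\,dx\le\int_{\R^n}f^*w^p\,dx=p\,F(w).
\end{equation}

\medskip
\noindent\emph{Step 2: the case of equality.}
If $F(u)=F(w)$, the two integrals in \eqref{eq:integrated} have the same finite, positive value. Hence there is a pair $(s,\tau)$ for which $|A|>0$ and equality holds throughout \eqref{eq:chain}. The first equality gives $|G*f|=G*|f|<\infty$ a.e.\ on $A$. As $G>0$, this forces $f\ge0$ a.e.\ or $f\le0$ a.e. The second is equality in \eqref{eq:riesz}. Thus $f=\pm f^*(\cdot-x_0)$, and so $u=\pm w(\cdot-x_0)$.
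\end{proof}

\section{The inequality for radial functions}\label{sec:line}

In this section we solve the radial problem and deduce the two main theorems. Put
\[
m\coloneqq\frac{n-4}2,\qquad\theta\coloneqq\frac m{m+1}=\frac{n-4}{n-2},
\]
and write a radial function as $u(x)=r^{-m}v(t)$, where $r=|x|=e^t$. Then
\[
\partial_ru=r^{-m-1}(v'-mv),\qquad\Delta u=r^{-m-2}\bigl(v''+2v'-m(m+2)v\bigr).
\]
If $u\in C_c^\infty(\R^n)$, then $v$ and its derivatives decay exponentially. The terms $v'v''$, $vv'$ and $|v|^{2/m}vv'$ therefore integrate to zero, and $\int vv''\,dt=-\int(v')^2\,dt$. Since $2m+4=n$, it follows that
\begin{equation}\label{eq:log}
\|\Delta u\|_2^2=|\Sph^{n-1}|\,\cA(v),\qquad F(u)=|\Sph^{n-1}|\,\cB(v),
\end{equation}
where
\begin{align*}
\cA(v)&\coloneqq\int_\R\Bigl((v'')^2+\bigl(m^2+(m+2)^2\bigr)(v')^2+m^2(m+2)^2v^2\Bigr)\,dt,\\
\cB(v)&\coloneqq\int_\R|v|^{2/m}\bigl((v')^2+m^2v^2\bigr)\,dt.
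\end{align*}
Every radial $u\in\dot H^2(\R^n)$ is a limit of radial functions in $C_c^\infty(\R^n)$, as one sees by averaging over rotations. Moreover, $\cA^{1/2}$ is an equivalent norm on $H^2(\R)$, and $\cB$ is continuous there. So $v\in H^2(\R)$, and \eqref{eq:log} holds, for every such $u$.

The function $U(x)\coloneqq\bigl(2/(1+|x|^2)\bigr)^m\in\dot H^2(\R^n)$ corresponds to $v_*(t)\coloneqq\sech^mt$.

\begin{thm}\label{thm:line}
Every $v\in H^2(\R)$ satisfies
\begin{equation}\label{eq:line}
\frac{\cA(v)}{\cA(v_*)}\ge\left(\frac{\cB(v)}{\cB(v_*)}\right)^\theta,
\end{equation}
with equality exactly when $v=c\,v_*(\cdot-t_0)$ for some $c,t_0\in\R$. Moreover, with $I\coloneqq\int_\R\sech^{2m+4}t\,dt$,
\begin{equation}\label{eq:values}
\cA(v_*)=m(m+1)(m+2)(m+3)\,I,\qquad\cB(v_*)=\frac{m^2(m+2)}{m+1}\,I.
\end{equation}
\end{thm}

The proof is guided by two equations for $v_*$, both of which follow from $v_*'=-mv_*\tanh t$:
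\begin{equation}\label{eq:odes}
(v_*')^2=m^2v_*^2\bigl(1-v_*^{2/m}\bigr),
\qquad
v_*''=h(v_*),
\quad\text{where}\quad h(y)\coloneqq my\bigl(m-(m+1)|y|^{2/m}\bigr).
\end{equation}
Note that $h\in C^1(\R)$, with $h'(y)=m^2-(m+1)(m+2)|y|^{2/m}$.

\begin{proof}
\emph{Step 1: completing the square.}
Let $\Lambda\coloneqq(m+1)(m+3)$ and $z\coloneqq|v|^{2/m}$. We claim that
\begin{equation}\label{eq:key}
\cA(v)-\Lambda\cB(v)=\int_\R\bigl(v''-h(v)\bigr)^2\,dt
+(m+1)\int_\R\bigl(4+(m+1)z\bigr)\bigl((v')^2+m^2v^2(1-z)\bigr)\,dt.
\end{equation}
Indeed, $v$ is bounded, so $h(v)\in H^1(\R)$ and an integration by parts gives
\[
\int_\R\bigl(v''-h(v)\bigr)^2\,dt=\int_\R\bigl((v'')^2+2h'(v)(v')^2+h(v)^2\bigr)\,dt.
\]
When this is subtracted from $\cA(v)-\Lambda\cB(v)$, the term $(v'')^2$ cancels. The coefficient of $(v')^2$ becomes
\[
m^2+(m+2)^2-\Lambda z-2m^2+2(m+1)(m+2)z=(m+1)\bigl(4+(m+1)z\bigr),
\]
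and that of $m^2v^2$ becomes
\begin{align*}
(m+2)^2-\Lambda z-\bigl(m-(m+1)z\bigr)^2
&=(m+1)\bigl(4+(m-3)z-(m+1)z^2\bigr)\\
&=(m+1)\bigl(4+(m+1)z\bigr)(1-z).
\end{align*}
This proves \eqref{eq:key}.

\medskip
\noindent\emph{Step 2: the values at $v_*$.}
In this step $v=v_*$, so $z=\sech^2t$. For $k>0$, integrating $(z^k\tanh t)'=z^{k+1}-2kz^k(1-z)$ gives $\int z^k(1-z)\,dt=\frac1{2k}\int z^{k+1}\,dt$. Taking $k=m+1$ and then $k=m$, we find
\[
\int_\R z^{m+1}(1-z)\,dt=\frac I{2(m+1)},\qquad\int_\R z^m(1-z)\,dt=\frac{(2m+3)\,I}{4m(m+1)}.
\]
Therefore, by \eqref{eq:odes} and \eqref{eq:key},
\begin{align*}
\cB(v_*)&=m^2\int_\R z^{m+1}(2-z)\,dt=\frac{m^2(m+2)}{m+1}\,I,\\
\cA(v_*)-\Lambda\cB(v_*)&=2m^2(m+1)\int_\R\bigl(4+(m+1)z\bigr)z^m(1-z)\,dt=m(m+2)(m+3)\,I.
\end{align*}
This gives \eqref{eq:values}, and in particular $\Lambda\cB(v_*)=\theta\cA(v_*)$.

\medskip
\noindent\emph{Step 3: the inequality.}
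Let $0\ne v\in H^2(\R)$. Then $v$ is $C^1$ and tends to zero at $\pm\infty$. Both sides of \eqref{eq:line} are invariant under translations and are multiplied by $c^2$ when $v$ is multiplied by $c$. We may thus assume that
\begin{equation}\label{eq:normal}
v(0)=1=\max_\R|v|.
\end{equation}
Then $z\le1$, and hence
\begin{equation}\label{eq:amgm}
(v')^2+m^2v^2(1-z)\ge2m\,|v|\sqrt{1-z}\;|v'|.
\end{equation}
For $|y|\le1$ define
\[
\Psi(y)\coloneqq2m(m+1)\int_0^y\bigl(4+(m+1)|\sigma|^{2/m}\bigr)\,|\sigma|\sqrt{1-|\sigma|^{2/m}}\,d\sigma.
\]
By \eqref{eq:amgm}, the last term of \eqref{eq:key} is at least $\int_\R|(\Psi\circ v)'|\,dt$. This in turn is at least $2\Psi(1)$, because $v(\pm\infty)=0$ and $v(0)=1$. For $v=v_*$ both estimates are equalities, the first by \eqref{eq:odes} and the second because $v_*$ is monotone on each half-line. As also $v_*''=h(v_*)$, we have
\[
2\Psi(1)=\cA(v_*)-\Lambda\cB(v_*)=(1-\theta)\cA(v_*).
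\]
With $b\coloneqq\cB(v)/\cB(v_*)$ we have $\Lambda\cB(v)=\theta b\,\cA(v_*)$, and \eqref{eq:key} yields
\begin{equation}\label{eq:final}
\cA(v)-\int_\R\bigl(v''-h(v)\bigr)^2\,dt\ge(\theta b+1-\theta)\,\cA(v_*)\ge b^\theta\cA(v_*),
\end{equation}
where the last step is the concavity of $b\mapsto b^\theta$. This proves \eqref{eq:line}.

\medskip
\noindent\emph{Step 4: the case of equality.}
If $v$ satisfies \eqref{eq:normal} and gives equality in \eqref{eq:line}, then $v''=h(v)$ a.e.\ by \eqref{eq:final}. So $v$ is a $C^2$ solution of this equation with $v(0)=1$ and $v'(0)=0$. Since $h\in C^1(\R)$, this initial value problem has only one solution, and therefore $v=v_*$. The converse follows from the invariances noted in Step~3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
We have $|\Sph^{n-1}|\,I=\int_{\R^n}\bigl(2/(1+|x|^2)\bigr)^n\,dx=|\Sph^n|$. Hence \eqref{eq:log} and \eqref{eq:values} give
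\[
\|\Delta U\|_2^2=\frac{\Gamma(\frac n2+2)}{\Gamma(\frac n2-2)}\,|\Sph^n|,
\qquad
F(U)=\left(\frac{n-4}{n-2}\right)^2\frac{\Gamma(\frac n2+1)}{\Gamma(\frac n2-1)}\,|\Sph^n|,
\]
so that $\|\Delta U\|_2^2/F(U)^\theta$ is the constant $S_{4,2}$ in \eqref{eq:S}. Thus $U$ gives equality in \eqref{eq:main}. So do all the functions \eqref{eq:bubbles}, by homogeneity and invariance under translations and dilations.

Now let $0\ne u\in\dot H^2(\R^n)$ and let $w$ be as in Lemma~\ref{lem:radial}. That lemma, \eqref{eq:log} and Theorem~\ref{thm:line} show that
\[
\|\Delta u\|_2^2=\|\Delta w\|_2^2\ge S_{4,2}\,F(w)^\theta\ge S_{4,2}\,F(u)^\theta.
\]
If equality holds throughout, then $u=\pm w(\cdot-x_0)$ by Lemma~\ref{lem:radial}, while Theorem~\ref{thm:line} gives, with $\lambda=e^{t_0}$,
\[
w(x)=c\,|x|^{-m}\sech^m(\log|x|-t_0)=c\left(\frac{2\lambda}{\lambda^2+|x|^2}\right)^m.
\]
So $u$ is of the form \eqref{eq:bubbles}.
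\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
In stereographic coordinates $\gS=U^{\frac4{n-4}}|dx|^2$ and $g=u^{\frac4{n-4}}|dx|^2$, where $u/U$ extends to a smooth positive function on $\Sph^n$. Consequently $|\nabla^ju|=O(|x|^{4-n-j})$ at infinity for all $j\ge0$. This decay implies $u\in\dot H^2(\R^n)$ and justifies the integrations by parts below. The standard transformation laws read
\[
Q_g\,dv_g=\frac2{n-4}\,u\,\Delta^2u\,dx,
\qquad
R_g\,dv_g=\frac{4(n-1)}{n-2}\,u^{\frac{n-2}{n-4}}\bigl(-\Delta u^{\frac{n-2}{n-4}}\bigr)\,dx,
\]
and so
\[
\int_{\Sph^n}Q_g\,dv_g=\frac2{n-4}\,\|\Delta u\|_2^2,
\qquad
\int_{\Sph^n}R_g\,dv_g=\frac{4(n-1)(n-2)}{(n-4)^2}\,F(u)>0.
\]
The asserted inequality is therefore $\|\Delta u\|_2^2/F(u)^\theta\ge\|\Delta U\|_2^2/F(U)^\theta$, which is \eqref{eq:main}. If equality holds, then $u$ has the form \eqref{eq:bubbles} with $c>0$. This means that $g$ is a constant multiple of the pullback of $\gS$ under the M\"obius transformation $x\mapsto(x-x_0)/\lambda$. Conversely, the quotient in Theorem~\ref{thm:sphere} does not change when $g$ is multiplied by a positive constant or pulled back by a diffeomorphism.
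\end{proof}

\end{document}
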